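\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\iv}[1]{[\![#1]\!]}

\title{Lattice paths with catastrophes\\ via one partial fraction expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A queue which may suddenly be emptied is modelled by a non-negative lattice
path with extra jumps, called catastrophes, leading straight to altitude zero.
Banderier and Wallner proved that, for every finite set of jumps, these paths
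have an algebraic generating function, with a closed form in the roots of the
kernel. Their proof combines two path decompositions with formulae obtained by
the kernel method. We give a self-contained proof which needs neither: one
partial fraction expansion, read at infinity and at zero, solves the recurrence
given by the last jump. We then recover their three asymptotic regimes and their
limit law for the number of catastrophes, without quoting any result on lattice
paths or on composition schemes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The successive lengths of a queue form a lattice path which starts at
altitude~$0$ and never goes below it. Such a path is a \emph{meander}, and an
\emph{excursion} if it ends at altitude~$0$. Its ordinary jumps belong to a
finite set $J\subset\Z$, with minimum $-c<0$ and maximum $d>0$. To let the queue
be emptied at once, one adds a second kind of jump.

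\begin{definition}
Let $S=\{h\geq 1: -h\notin J\}$. A \emph{catastrophe} takes a path from an
altitude $h\in S$ to altitude~$0$ in one step.
\end{definition}

The main theorem of \citet[Theorem~2.1]{BW17}, on which their asymptotic
analysis is built, gives the generating function of meanders with catastrophes
by length and final altitude. Our purpose is to simplify its proof.

\smallskip
\textbf{Link with the kernel method.}
The original proof cuts a path at its last catastrophe, splits the prefix into a
sequence of blocks, and quotes the formulae for ordinary meanders from
\citet{BMP00} and \citet{BF02}. Most of the work lies in these formulae. One
writes a functional equation with $c$ unknown series, substitutes the small roots
of the kernel to determine them, passes from the small roots to the large ones,
and ends with a partial fraction expansion.

\smallskip
\textbf{Link with the Wiener--Hopf factorization.}
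The shortest alternative we know replaces the substitution by a factorization of
the kernel, followed by a separation of positive and negative powers; see
\citet{Gessel80}, \citet{BLW20}, and the survey of \citet[Section~3]{Buchacher25}.
The partial fractions and the catastrophes then remain to be dealt with.
Context-free grammars, as in \citet{BD26}, give algebraicity for much more general
ordinary paths, but are not aimed at closed forms.

\smallskip
\textbf{The shortcut: keeping only the last step.}
We observe that the partial fraction expansion which ends these proofs is enough
on its own. Removing the last jump of a path gives a linear recurrence in the
final altitude, in which catastrophes only rescale the source term. Read at
infinity, the partial fraction expansion gives the boundary conditions of this
recurrence. Read at zero, it gives the generating function. There are no unknown
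series to eliminate and no path decompositions, and the small roots serve only to
rewrite the answer.

\smallskip
\textbf{Link with difference equations.}
Solving such a recurrence by powers of its characteristic roots is the classical
method of particular solutions; see \citet[Section~XIV.8]{Feller68}, and
\citet{KBG20} for a related treatment of another catastrophe model. The closest
work we know is that of \citet[Section~7]{Kuba09}. He recovers the formulae for
ordinary meanders from a recurrence in the \emph{starting} altitude, fitting the
$c$ small roots to the boundary conditions through a linear system. The relation
between the expansions of a rational function at zero and at infinity is also
classical, see \citet[Proposition~4.2.3]{Stanley12}. Our contribution is the
short proof obtained by combining these ideas. The theorems themselves are those
of Banderier and Wallner.

\smallskip
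\textbf{Plan of this article.}
Section~\ref{sec:gf} contains the whole proof of the main theorem. In
Section~\ref{sec:asy}, we deduce the asymptotic number of paths and the limit law
for the number of catastrophes. Section~\ref{sec:conclusion} sums up.

\section{Generating functions}
\label{sec:gf}

Give the jump $j\in J$ a weight $p_j\geq 0$, with $p_{-c},p_d>0$, and give each
catastrophe a weight $q>0$. Paths are counted with the product of their weights,
and $z$ marks the length. Let $F_k(z)$ and $M_k(z)$ count the meanders ending at
altitude $k$, with catastrophes respectively allowed and forbidden. We write
\[
F(z,u)=\sum_{k\geq0}F_k(z)u^k,\quad M(z,u)=\sum_{k\geq0}M_k(z)u^k,\quad
M(z)=M(z,1),\quad E(z)=M_0(z).
\]
Finally, $D(z)$ counts the excursions which are empty or end with a catastrophe.

With $P(u)=\sum_{j\in J}p_ju^j$, the \emph{kernel} is the polynomial in $u$
\begin{equation}\label{eq:kernel}
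K(z,u)=u^c\bigl(1-zP(u)\bigr)=-p_dz\prod_{i=1}^c(u-u_i)\prod_{\ell=1}^d(u-v_\ell).
\end{equation}
For $0<|z|P(1)<1$, Rouch\'e's theorem shows that it has $c$ \emph{small roots}
$u_i$ inside the unit circle and $d$ \emph{large roots} $v_\ell$ outside it. As
$z\to0$, they tend to $0$ and $\infty$ respectively, because $P=1/z$ at each of
them. A multiple root is a zero of $P'$, so it can occur for only finitely
many~$z$. Hence the roots are distinct for all small $z\neq0$.

\begin{theorem}[Generating functions; Banderier and Wallner]
\label{theo:main}
The series $F(z,u)$ is algebraic, and
\begin{align}
F(z,u)&=D(z)M(z,u)=D(z)\,\frac{\prod_{i=1}^c(u-u_i)}{u^c(1-zP(u))},\label{eq:F}\\
F_k(z)&=D(z)M_k(z)=\frac{D(z)}{p_dz}\sum_{\ell=1}^d v_\ell^{-k-1}
        \prod_{j\neq\ell}\frac1{v_\ell-v_j}\qquad(k\geq0).\label{eq:Fk}
\end{align}
Moreover $D(z)=1/(1-Q(z))$, where
\begin{equation}\label{eq:Q}
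Q(z)=zq\sum_{h\in S}M_h(z)=zq\Bigl(M(z)-E(z)-\sum_{h>0,\ -h\in J}M_h(z)\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Fix a small $z\neq0$. The paths of length $n$ have total weight at most
$(P(1)+q)^n$, so $\sum_k|F_k|<\infty$. A path is either counted by $D$ or ends
with an ordinary jump. Thus
\begin{equation}\label{eq:rec}
F_k=\iv{k=0}\,D+z\sum_{j\leq k}p_jF_{k-j}\qquad(k\geq0),
\end{equation}
where $\iv{k=0}$ is $1$ if $k=0$ and $0$ otherwise. Given the number $D$, this
recurrence has only one bounded solution: the difference $(y_k)$ of two of them
satisfies $\sup|y_k|\leq|z|P(1)\sup|y_k|$.

Now consider the partial fraction expansion
\begin{equation}\label{eq:pf}
\frac1{p_dz\prod_{\ell}(u-v_\ell)}=\sum_{\ell=1}^d\frac{a_\ell}{u-v_\ell},
\qquad a_\ell=\frac1{p_dz}\prod_{j\neq\ell}\frac1{v_\ell-v_j},
\end{equation}
and put $x_k=\sum_\ell a_\ell v_\ell^{-k-1}$ for all $k\in\Z$. Since
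$zP(v_\ell)=1$, we have
\begin{equation}\label{eq:free}
x_k=z\sum_{j\in J}p_jx_{k-j}.
\end{equation}

\emph{At $u=\infty$}, the right-hand side of \eqref{eq:pf} expands as
$\sum_{k<0}x_ku^k$, while the left-hand side starts with $u^{-d}/(p_dz)$. So
$x_k=0$ for $-d<k<0$, and $zp_dx_{-d}=1$. For $k\geq0$, the terms with $j>k$
therefore contribute exactly $\iv{k=0}$ to \eqref{eq:free}. This says that
$(Dx_k)_{k\geq0}$ solves \eqref{eq:rec}. It is bounded because $|v_\ell|>1$, so
$F_k=Dx_k$. The same argument with $q=0$, where $D=1$, gives $M_k=x_k$. This
proves \eqref{eq:Fk}.

\emph{At $u=0$}, the right-hand side of \eqref{eq:pf} expands as
$-\sum_{k\geq0}x_ku^k$. So
\begin{equation}\label{eq:M}
M(z,u)=\frac{-1}{p_dz\prod_\ell(u-v_\ell)},
\end{equation}
which gives \eqref{eq:F} by \eqref{eq:kernel}.

Lastly, removing a final catastrophe gives $D=1+zq\sum_{h\in S}F_h=1+QD$. By the
second form of \eqref{eq:Q}, $F(z,u)$ is then a rational function of $z$, $u$, and
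the algebraic functions $v_\ell(z)$. Hence it is algebraic.
\end{proof}

\begin{remark}
In \citet{BW17}, the denominators of \eqref{eq:Fk} are printed as $v_j-v_\ell$,
which multiplies the formula by $(-1)^{d-1}$. The sign above is the one
compatible with $F_0(0)=1$.
\end{remark}

\begin{remark}
The proof holds for complex weights, with absolute values in the two estimates.
It also holds if catastrophes are allowed from any other set $S$ of altitudes,
with $Q=zq\sum_{h\in S}M_h$. Only algebraicity used that $S$ omits finitely many
altitudes.
\end{remark}

\begin{corollary}[Dyck paths with catastrophes]
\label{coro:dyck}
For $P(u)=u^{-1}+u$ and $q=1$,
\[
Q(z)=\frac{u_1^3}{1-u_1},\qquad
F_k(z)=\frac{(1-u_1)\,u_1^{k+1}}{z\,(1-u_1-u_1^3)},\qquad\text{where }
u_1=\frac{1-\sqrt{1-4z^2}}{2z}.
\]
\end{corollary}

\begin{proof}
Here $v_1=1/u_1$, so $M_k=u_1^{k+1}/z$ and $Q=\sum_{h\geq2}u_1^{h+1}$.
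\end{proof}

\section{Asymptotics and limit laws}
\label{sec:asy}

We now recover Theorems~4.3--4.5 and~4.12 of \citet{BW17}. Their proofs call on
the asymptotic theorems of \citet{BF02}, on Hwang's quasi-power theorem, and on
the Drmota--Soria scheme. Formula \eqref{eq:M} and textbook analysis are enough.
From Banderier and Flajolet we borrow two ideas: separating the roots by a
circle, and inverting $P$ near its minimum. We do not need to continue or to
compare individual roots, because \eqref{eq:M} is symmetric in the large ones.

As in the original theorems, $P$ is assumed \emph{aperiodic}: the differences of
its exponents have greatest common divisor~$1$. Then $|P(u)|<P(|u|)$ unless
$u>0$. On $(0,\infty)$ we have $P''>0$, and $P$ tends to infinity at both ends, so
$P'$ has a unique positive zero $\tau$. We set
\[
\rho=\frac1{P(\tau)},\qquad C=\sqrt{\frac{2P(\tau)}{P''(\tau)}},\qquad
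s=\sqrt{1-z/\rho}.
\]
The \emph{drift} $\delta=P'(1)$ is negative exactly when $\tau>1$.

\begin{definition}
A function analytic in $|z|<\rho$ is \emph{tame} if it continues analytically
across each point $z\neq\rho$ of the circle $|z|=\rho$, and is given near $\rho$
by a convergent power series in~$s$.
\end{definition}

Tame functions are continuous on the closed disc and form a ring. If one of them
has no zero on the closed disc, its reciprocal is tame. Their coefficients are
estimated by Darboux's classical argument, see \citet[Section~VI.11]{FS09}.

\begin{lemma}[Coefficients of tame functions]
\label{lem:darboux}
If $f=f_0+f_1s+\cdots$ is tame and $m\geq1$ is an integer, then
\[
[z^n]f=\frac{\rho^{-n}}{2\sqrt{\pi n^3}}\bigl(-f_1+O(1/n)\bigr),\qquad
[z^n]\frac f{s^m}=\frac{\rho^{-n}n^{m/2-1}}{\Gamma(m/2)}\bigl(f_0+O(n^{-1/2})\bigr).
\]
For $m=1$, the last error term is $O(1/n)$.
\end{lemma}

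\begin{proof}
Subtract from $f$, or from $f/s^m$, its terms in $s^j$ with $j\leq6$. The
remainder has three continuous derivatives on the closed disc. Three integrations
by parts in Cauchy's formula show that its coefficients are $O(\rho^{-n}n^{-3})$.
For even $j\geq0$, the function $s^j$ is a polynomial. For the other $j$, the
binomial theorem and Stirling's formula give
$[z^n]s^j=\rho^{-n}n^{-j/2-1}(1+O(1/n))/\Gamma(-j/2)$.
\end{proof}

\subsection{Asymptotic number of lattice paths}

\begin{lemma}[Singular behaviour of meanders]
\label{lem:M}
The function $L(z,u)=1/M(z,u)$ is a polynomial in $u$ with tame coefficients. For
$0<|z|<\rho$, its zeros are the roots of the kernel of modulus greater than
$\tau$. Each $M_k(z)$ is tame, so is $M(z,u)$ for $|u|<\tau$, and
\begin{equation}\label{eq:Mexp}
M(z,u)=M(\rho,u)\Bigl(1-\frac{C}{\tau-u}\,s+O(s^2)\Bigr)
\end{equation}
as $z\to\rho$, locally uniformly in $|u|<\tau$.
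\end{lemma}

\begin{proof}
For $|z|\leq\rho$ and $|u|=\tau$, aperiodicity shows that $zP(u)=1$ only at
$(z,u)=(\rho,\tau)$. So no root meets the circle $|u|=\tau$ while $z$ moves in
$\{|z|\leq\rho\}\setminus\{0,\rho\}$, and exactly $d$ roots $v_\ell$ lie outside
it. Their power sums are the integrals
$\frac1{2\pi i}\oint u^m\,\frac{\partial_uK}{K}\,du$ over the boundary of a large
annulus with inner radius $\tau$. They are therefore analytic at each such $z$.
By Newton's identities, so are the coefficients of $-p_dz\prod_\ell(u-v_\ell)$.
By \eqref{eq:M}, this polynomial continues $1/M(z,u)$, which is analytic at $z=0$.

Near $(\rho,\tau)$, the equation $zP(u)=1$ reads
\[
s^2=1-\frac{P(\tau)}{P(u)}=\frac{(u-\tau)^2}{C^2}\bigl(1+O(u-\tau)\bigr).
\]
Taking a square root and inverting, we find that the two roots near $\tau$ are
$\varphi(\pm s)$, where $\varphi(s)=\tau+Cs+O(s^2)$ is analytic. For small $s>0$,
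only $\varphi(s)$ lies outside the circle. The remaining roots stay away from the
circle, so the same integrals, with a slightly larger inner radius, give
\[
L(z,u)=\bigl(u-\varphi(s)\bigr)\,T(z,u).
\]
Here $T$ is a polynomial in $u$ with coefficients analytic at $z=\rho$, and
$T(\rho,u)\neq0$ for $|u|\leq\tau$. By the identity theorem, this factorization
extends from real $z$ to all $z$ near $\rho$ in the disc.

Thus $L$ has tame coefficients and no zero with $|z|\leq\rho$, $|u|<\tau$. It
follows that $1/L$ and its Taylor coefficients $M_k$ are tame. Since
$T(z,u)=T(\rho,u)+O(s^2)$, we also get \eqref{eq:Mexp}.
\end{proof}

The series $Q(z)=\sum_{n\geq1}Q_nz^n$ has non-negative coefficients. Let $\rho_0$
be the point of $(0,\rho]$ at which its sum is $1$, if there is one.

\begin{lemma}[Zeros of $1-Q$]
\label{lem:Q}
\leavevmode
\begin{enumerate}
\item If $\delta\geq0$, then $\rho_0$ exists and $\rho_0<1/P(1)\leq\rho$.
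\item If $\delta<0$, then $Q$ is tame and $Q(z)=Q(\rho)-\eta s+O(s^2)$ with
$\eta>0$. The cases $Q(\rho)>1$, $Q(\rho)=1$, and $Q(\rho)<1$ correspond to
$\rho_0<\rho$, $\rho_0=\rho$, and the absence of $\rho_0$.
\item If $\rho_0$ exists, it is the only zero of $1-Q$ in $|z|\leq\rho_0$.
Otherwise $1-Q$ has no zero in $|z|\leq\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta\geq0$, then $\tau\leq1$, so $L(1/P(v),v)=0$ for all real $v>1$. Letting
$v\downarrow1$ gives $L(1/P(1),1)=0$. The series $M(z)=1/L(z,1)$ converges for
$|z|<1/P(1)$, and thus tends to $+\infty$ as $z\uparrow1/P(1)$. The finitely many
terms subtracted in \eqref{eq:Q} stay bounded, so $Q$ tends to $+\infty$ too.

If $\delta<0$, then $\tau>1$. By \eqref{eq:Q} and Lemma~\ref{lem:M}, $Q$ is tame,
with
\[
\eta=q\rho C\sum_{h\in S}[u^h]\frac{M(\rho,u)}{\tau-u}
    =q\rho C\sum_{h\in S}\sum_{k=0}^hM_k(\rho)\,\tau^{k-h-1}>0.
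\]
Its series converges at $\rho$ by monotone convergence, and it increases on
$[0,\rho]$.

For the last claim, note that $Q_n>0$ for all large $n$: take $n-1$ jumps $+d$ and
then a catastrophe. If $Q(z)=1$ and $|z|\leq\rho_0$, then
$\sum_nQ_n(\rho_0^n-\operatorname{Re}z^n)=0$. This forces $z^n=\rho_0^n$ for all
large $n$, so $z=\rho_0$. If $\rho_0$ does not exist, then
$|Q(z)|\leq Q(\rho)<1$ on the closed disc.
\end{proof}

Excursions ending with a catastrophe, all excursions, and all meanders are
counted by $DG$, with $G=1$, $G=E$, and $G=M$ respectively. We treat them
together.

\begin{theorem}[Asymptotics of paths with catastrophes]
\label{theo:asy}
Let $G$ be $1$, $E$, or $M$. When $\delta<0$, let $\gamma$ be $0$, $C/\tau$, or
$C/(\tau-1)$ accordingly. Then
\[
[z^n]D(z)G(z)=
\begin{cases}
\dfrac{G(\rho_0)}{\rho_0Q'(\rho_0)}\,\rho_0^{-n}+O(R^{-n})
   \quad\text{for some }R>\rho_0,&\text{if }\rho_0<\rho,\\[4mm]
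\dfrac{G(\rho)}{\eta}\,\dfrac{\rho^{-n}}{\sqrt{\pi n}}\,\bigl(1+O(1/n)\bigr),
   &\text{if }\rho_0=\rho,\\[4mm]
\dfrac{D(\rho)G(\rho)\bigl(\gamma+\eta D(\rho)\bigr)}2\,
   \dfrac{\rho^{-n}}{\sqrt{\pi n^3}}\,\bigl(1+O(1/n)\bigr),
   &\text{if $\rho_0$ does not exist.}
\end{cases}
\]
\end{theorem}

\begin{proof}
In the first case, $Q$ and $G$ converge beyond $\rho_0$: for $|z|<1/P(1)$ if
$\delta\geq0$, and for $|z|<\rho$ if $\delta<0$. By Lemma~\ref{lem:Q}, $\rho_0$ is
the only zero of $1-Q$ in a slightly larger disc $|z|\leq R$. It is simple because
$Q'(\rho_0)>0$, and the residue theorem gives the result.

In the other cases $\delta<0$, so $G$ is tame, and
$G=G(\rho)(1-\gamma s+O(s^2))$ by \eqref{eq:Mexp}. If $\rho_0=\rho$, then
$(1-Q)/s$ is tame and has no zero on the closed disc. So $sD$ is tame, with value
$1/\eta$ at $\rho$. If $\rho_0$ does not exist, then $D$ is tame, and
$D=D(\rho)(1-\eta D(\rho)s+O(s^2))$. In both cases Lemma~\ref{lem:darboux}
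concludes.
\end{proof}

\subsection{Number of catastrophes}

Let $X_n$ be the number of catastrophes in an excursion of length $n$, drawn with
probability proportional to its weight, and let $e_n=[z^n]F_0(z)$. Replacing $q$
by $wq$ in Theorem~\ref{theo:main} gives the identity of polynomials in $w$
\begin{equation}\label{eq:pgf}
\E\bigl(w^{X_n}\bigr)=\frac1{e_n}\,[z^n]\frac{E(z)}{1-wQ(z)}.
\end{equation}
General theories of such schemes are given by \citet{Stufler22}, \citet{BKWW23},
and \citet{BKW24}. We only need two standard arguments, which we write out: the
moving pole of \citet{Bender73}, and the method of moments, as used by
\citet{BKW24}.

\begin{theorem}[Limit law for the number of catastrophes]
\label{theo:law}
\leavevmode
\begin{enumerate}
\item If $\rho_0<\rho$, then $(X_n-\mu n)/(\sigma\sqrt n)$ converges in law to a
standard Gaussian variable, where
\[
\mu=\frac1{\rho_0Q'(\rho_0)},\qquad
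\sigma^2=\frac{\rho_0Q''(\rho_0)+Q'(\rho_0)-\rho_0Q'(\rho_0)^2}{\rho_0^2Q'(\rho_0)^3}>0.
\]
\item If $\rho_0=\rho$ and $\vartheta=\sqrt2/\eta$, then $X_n/(\vartheta\sqrt n)$
converges in law to the Rayleigh distribution, of density $xe^{-x^2/2}$ on
$x\geq0$. Moreover $\E(X_n)\sim\sqrt{\pi n}/\eta$.
\item If $\rho_0$ does not exist and $\lambda=Q(\rho)$, then for each $k\geq0$
\[
\PR(X_n=k)=\frac{(k\eta/\lambda+C/\tau)\,\lambda^k}{\eta D(\rho)^2+(C/\tau)D(\rho)}
\,\bigl(1+O(1/n)\bigr).
\]
The limit is the mixture of the negative binomial laws
$k\lambda^{k-1}(1-\lambda)^2$ and $\lambda^k(1-\lambda)$, with weights
proportional to $\eta D(\rho)$ and $C/\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
First, let $\rho_0<\rho$. Then $\kappa(x)=\log Q(\rho_0e^x)$ is the cumulant
generating function of the law with masses $Q_n\rho_0^n$, which is not a point
mass. Differentiation gives $\kappa'(0)=1/\mu$ and $\kappa''(0)=\sigma^2/\mu^3$,
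so $\sigma^2>0$. Take $R$ as in the previous proof. For small complex $t$,
Rouch\'e's theorem shows that $1-e^tQ$ has a single zero in $|z|\leq R$. It is
$\rho_0e^{x(t)}$, where $\kappa(x(t))=-t$, and local inversion gives
$-x(t)=\mu t+\sigma^2t^2/2+O(t^3)$. By \eqref{eq:pgf} and the residue theorem,
\[
e_n\,\E\bigl(e^{tX_n}\bigr)=A(t)\,\rho_0^{-n}e^{-nx(t)}+O(R^{-n})
\]
uniformly for small $t$, with $A$ continuous and $A(0)>0$. Put
$t=i\theta/(\sigma\sqrt n)$ and divide by the same formula at $t=0$. The
characteristic function of $(X_n-\mu n)/(\sigma\sqrt n)$ is seen to tend to
$e^{-\theta^2/2}$, and L\'evy's continuity theorem applies.

Second, let $\rho_0=\rho$. By \eqref{eq:pgf}, the $m$-th factorial moment of $X_n$
is $m!\,[z^n]EQ^mD^{m+1}/e_n$. The function $EQ^m(sD)^{m+1}$ is tame, with value
$E(\rho)/\eta^{m+1}$ at $\rho$. By Lemma~\ref{lem:darboux} and the duplication
formula, this moment is equivalent to
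\[
\frac{m!\,\sqrt\pi}{\Gamma\bigl(\frac{m+1}2\bigr)}\Bigl(\frac{\sqrt n}\eta\Bigr)^m
=2^{m/2}\,\Gamma\Bigl(1+\frac m2\Bigr)\,(\vartheta\sqrt n)^m.
\]
The same holds for $\E(X_n^m)$, since the lower factorial moments are negligible.
The numbers $2^{m/2}\Gamma(1+m/2)$ are the moments of the Rayleigh law. They
determine it, as its moment generating function is entire, so convergence in law
follows. The case $m=1$ gives the mean.

Third, suppose that $\rho_0$ does not exist. We have $\PR(X_n=k)=[z^n]EQ^k/e_n$,
and $EQ^k$ is tame, with expansion
$E(\rho)\lambda^k\bigl(1-(k\eta/\lambda+C/\tau)s+O(s^2)\bigr)$.
Lemma~\ref{lem:darboux} and Theorem~\ref{theo:asy} give the formula. The mixture
is read off from $D(\rho)=1/(1-\lambda)$.
\end{proof}

\begin{remark}
In the first case of Theorems~\ref{theo:asy} and~\ref{theo:law}, aperiodicity of
$P$ plays no role once $Q$ and $G$ are known to converge beyond $\rho_0$. This
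covers Dyck paths. Indeed, by Corollary~\ref{coro:dyck}, $Q=1$ when $u_1$ is the
real root $\xi$ of $\xi^3+\xi=1$. Hence
$\rho_0=\xi/(1+\xi^2)=\xi^2\approx0.46557$, which is smaller than $\rho=1/2$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

For every finite set of jumps, the enumeration of lattice paths with catastrophes
reduces to the recurrence \eqref{eq:rec} and the identity \eqref{eq:pf}. The
factorization $F=DM$ expresses the linearity of the recurrence, and the closed
forms come from the two expansions of the identity. The three asymptotic regimes
then follow from the single expansion \eqref{eq:Mexp}. We have not revisited the
other parts of \citet{BW17}, namely the bijection for Dyck paths, the limit laws
of the other parameters, and random generation.

\end{document}
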